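# Operator-norm reduced-rank regression with $k/\sqrt{\varepsilon}$ least-squares solves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $A\in\mathbb R^{n\times c}$ and $B\in\mathbb R^{n\times d}$, we compute a $(1+\varepsilon)$-approximate solution of $\min_{\operatorname{rank}X\le k}\|AX-B\|_2$ in time
$$\tilde O\!\left(\frac{(\operatorname{nnz}(A)+\operatorname{nnz}(B))\,k+c^2k^{\omega-2}}{\sqrt\varepsilon}\right)+O(c^\omega).$$
This improves the $\varepsilon^{-3/2}$ dependence of Kacham and Woodruff to $\varepsilon^{-1/2}$. It also removes their $(n+d)k^2/\varepsilon$ term and all dependence on condition numbers. In the oracle model, we show that $\Theta(k/\sqrt\varepsilon)$ products or least-squares solves with $A$ are necessary and sufficient in large enough dimension. The lower bound holds even if $B$ is known in advance. The same algorithm uses the optimal number of products with $B$, up to a constant factor.

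## 1. Introduction

Throughout, $\|\cdot\|$ is the operator norm, $0<\varepsilon\le1$, and $k\ge1$ is at most every matrix dimension. Put
$$\mathrm{OPT}=\inf_{\operatorname{rank}X\le k}\|AX-B\|.$$
An *$\varepsilon$-solution* is a matrix $X$ of rank at most $k$ with $\|AX-B\|\le(1+\varepsilon)\mathrm{OPT}$. The notation $\tilde O$ hides only polylogarithmic factors in the dimensions and $1/\varepsilon$.

### Previous results

Sou and Rantzer [SR12] gave an algorithm based on full singular value decompositions. Their work implies
$$\mathrm{OPT}=\max\{\|(I-AA^+)B\|,\ \sigma_{k+1}(B)\}.\tag{1}$$
To my knowledge, the fastest known algorithm is that of Kacham and Woodruff [KW21]. With $\kappa=\sigma_1(B)/\sigma_{k+1}(B)$, it takes time
$$\left(\frac{\operatorname{nnz}(B)k}{\varepsilon}+\frac{(\operatorname{nnz}(A)+c^2)k}{\varepsilon^{3/2}}+\frac{(n+d)k^2}{\varepsilon}\right)\operatorname{polylog}(\kappa,n,d,k,1/\varepsilon)+O(c^\omega).\tag{2}$$
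They also state a version without the third term that depends on a second condition number. Their algorithm makes $k/\varepsilon$ least-squares solves, up to logarithmic factors. They note that an improvement by more than a factor $1/\varepsilon$ would require a breakthrough in low-rank approximation or linear system solving.

The special case $A=I$ is spectral low-rank approximation. For this case, Musco and Musco [MM15] use $O(k\log d/\sqrt\varepsilon)$ products with $B$. Bakshi and Narayanan [BN23] proved a matching lower bound for $k=1$. Zhang et al. [Z+26] proved an $\Omega(\min\{n,d,k/\sqrt\varepsilon\})$ bound for general $k$. Simchowitz, El Alaoui and Recht [SER18] proved a tight bound for the related PCA problem. These lower bounds do not address the cost of accessing $A$.

### New results

**Theorem 1 (running time).** A randomized algorithm outputs $Y\in\mathbb R^{c\times k}$ and $V\in\mathbb R^{d\times k}$ such that $YV^\top$ is an $\varepsilon$-solution with probability at least $0.94$. Its running time is
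$$\tilde O\!\left(\frac{(\operatorname{nnz}(A)+\operatorname{nnz}(B))\,k+c^2k^{\omega-2}}{\sqrt\varepsilon}\right)+O(c^\omega).\tag{3}$$
It needs no estimate of $\mathrm{OPT}$ and no assumption on ranks or conditioning.

This gains the full factor $1/\varepsilon$ left open in [KW21]. Corollary 9 extends it to the two-sided problem $\min_{\operatorname{rank}X\le k}\|AXC-B\|$.

An *$A$-query* multiplies a vector by $A$, $A^\top$, $A^+$ or $(A^+)^\top$. In particular, an exact least-squares solve is one query. A *$B$-query* multiplies a vector by $B$ or $B^\top$. Queries may be adaptive, and in the next two theorems all other computation is free.

**Theorem 2 (query upper bound).** An $\varepsilon$-solution can be found with probability at least $0.9$ using $O(k/\sqrt\varepsilon)$ $A$-queries and $O(k\log(2d)/\sqrt\varepsilon)$ $B$-queries.

**Theorem 3 (both counts are optimal).** There are absolute constants $C_0,\varepsilon_0>0$ such that the following holds for $\varepsilon\le\varepsilon_0$ and $n=c=d$. Consider a randomized algorithm that finds an $\varepsilon$-solution with probability at least $2/3$.

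* **(a)** If $n\ge C_0k$, it needs $\Omega(\min\{n,k/\sqrt\varepsilon\})$ $A$-queries in the worst case. This holds even if $B$ is a fixed, known diagonal matrix, $A$ is an orthogonal projector, and $\mathrm{OPT}=1$ is promised.
* **(b)** If $d\ge(k/\varepsilon)^{C_0}$, it needs $\Omega(k\log d/\sqrt\varepsilon)$ $B$-queries in the worst case, even if $A=I$.

Since $n$ queries reveal $A$, part (a) is tight throughout its range. Part (b) is a short deduction from [SER18], included for completeness.

As in [KW21], running times count exact arithmetic operations. I make no claim about floating-point stability. The lower bounds concern queries, so they do not show that the terms of (3) involving $c$ are necessary.

### Approach

The algorithm of [KW21] runs a Krylov method on a matrix containing an inverse square root, which creates nested iterations. We instead perform two iterations one after the other.

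The first finds a good $k$-dimensional row space for $B$, ignoring $A$. Parrott's completion theorem [P78] (see also [DKW82]) implies that every such row space supports a good regression solution. The second iteration constructs that solution, using a polynomial of degree $O(1/\sqrt\varepsilon)$ derived from the Fejér kernel. Our proof is direct and does not invoke Parrott's theorem.

The second step cannot be replaced by the least-squares choice $Y=A^+B(V^\top)^+$. For example, take $A=V=e_1$ and $B=\begin{pmatrix}0&1\\1&1\end{pmatrix}$. Least squares gives $Y=0$ and error $(1+\sqrt5)/2$, whereas $Y=1$ gives error $\sqrt2$.

## 2. Notation and standard tools

Write $P_V$ for the orthogonal projector onto the range of $V$, and set
$$P=AA^+,\qquad \Delta=B^\top(I-P)B,\qquad \rho=\|(I-P)B\|,\qquad \tau(V)=\|B(I-P_V)\|.$$
Thus $\|\Delta\|=\rho^2$. For every $U$, we have $B(I-P_V)=(B-UV^\top)(I-P_V)$, so
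$$\tau(V)\le\|B-UV^\top\|.\tag{4}$$

Let $z=\operatorname{nnz}(A)+\operatorname{nnz}(B)$. For running times, we delete zero columns and common zero rows, so that $n,c,d\le z$. Arithmetic operations, square roots, comparisons and random samples have unit cost.

The constant $\omega\in(2,3]$ is any exponent for which $r\times r$ matrices can be multiplied in time $O(r^\omega)$. Inversion, Cholesky factorization, and finding a maximal independent set of columns then also take time $O(r^\omega)$ [BH74, IMH82].

The Chebyshev polynomial $T_q$ satisfies $|T_q|\le1$ on $[-1,1]$ and is increasing on $[1,\infty)$. Also $T_q(1+\eta)\ge\frac12(1+\sqrt{2\eta})^q$.

**Fact A (norm estimation [KuW92]).** Let $M\succeq0$ be $d\times d$. Using $q=O(\eta^{-1/2}\log(d/\delta))$ products with $M$ and $\tilde O(qd)$ further operations, one can compute a number that lies in $[\|M\|,(1+\eta)\|M\|]$ with probability at least $1-\delta$.

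This is the Lanczos method with a random start. The top eigenvalue of the resulting tridiagonal matrix lies between its trace divided by $q$ and its trace, and is approximated by bisection.

**Fact B (sparse embeddings [CDDR24], building on [NN13]).** For any $r,n$, one can sample $S\in\mathbb R^{s\times n}$ with $s=O(r)$, whose columns have unit norm and $\operatorname{polylog}(2r)$ nonzero entries, with the following property. For each fixed subspace of dimension at most $r$, with probability at least $0.99$, every $x$ in that subspace satisfies
$$\tfrac12\|x\|^2\le\|Sx\|^2\le\tfrac32\|x\|^2.$$
Note that $\|S\|^2\le\|S\|_F^2=n$.

**Fact C (Gaussian matrices).** For an $a\times b$ standard Gaussian matrix with $a\ge b$, each of the bounds
$$\sigma_1\le\sqrt a+\sqrt b+t,\qquad \sigma_b\ge\sqrt a-\sqrt b-t$$
fails with probability at most $e^{-t^2/2}$ [DS01]. If $a=b$, then $\Pr[\sigma_b\le t/\sqrt b]\le2.35\,t$ [SST06].

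## 3. From a row space to a regression solution

**Lemma 4.** Define polynomials by $g_0=g_1=0$ and
$$g_{j+1}(x)=(2-4x)g_j(x)-g_{j-1}(x)+8j^2.\tag{5}$$
For $m\ge2$, the polynomial $f_m=g_m/(2m^2)$ has degree $m-2$, is positive on $[0,1]$, and satisfies
$$x\le \frac1{f_m(x)}\le x+\frac{\pi^2}{m^2}\qquad(0\le x\le1).$$

*Proof.* The degree is clear from (5). The Chebyshev recurrence and induction give $T_j(1-2x)=1-2j^2x+x^2g_j(x)$. Put $x=\sin^2\theta$, and assume first that $\sin m\theta\ne0$. Then
$$1-xf_m(x)=\frac{1-T_m(1-2x)}{2m^2x}=\frac{\sin^2m\theta}{m^2\sin^2\theta},$$
which is the normalized Fejér kernel.

Taking two logarithmic derivatives of $\sin m\theta=2^{m-1}\prod_{j=0}^{m-1}\sin(\theta+j\pi/m)$ gives
$$\frac{m^2}{\sin^2m\theta}=\frac1x+\Sigma,\qquad \Sigma=\sum_{j=1}^{m-1}\frac1{\sin^2(\theta+j\pi/m)}.$$
Hence $1-xf_m(x)=1/(1+x\Sigma)$, that is, $f_m(x)=1/(x+1/\Sigma)$.

Modulo $\pi$, the $m$ points $\theta+j\pi/m$ are equally spaced. Two of them are within distance $\pi/m$ of $0$, and at least one of these has $j\neq0$. Therefore $\Sigma\ge m^2/\pi^2$.

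We obtain $f_m(x)\ge1/(x+\pi^2/m^2)$ and $xf_m(x)\le1$. Both inequalities extend to all of $[0,1]$ by continuity. ∎

The next lemma is the core of both algorithms. The matrix $D$ will be a computable substitute for $\Delta$.

**Lemma 5.** Let $V$ have full column rank. Let $\beta>0$ satisfy $\beta\ge\tau(V)$, let $0\preceq D\preceq\beta^2I$, and let $m\ge2$. Define
$$H=I-D/\beta^2,\quad F=f_m(H),\quad W=FV,\quad \Pi=W(V^\top W)^{-1}V^\top,\quad E=I-\Pi.$$
Then $\|\Pi\|^2\le\|F\|\,\|F^{-1}\|$, and
$$(B-PB\Pi)^\top(B-PB\Pi)\preceq\beta^2\Big(1+\frac{\pi^2}{m^2}\Big)I+(\Delta-D)-E^\top(\Delta-D)E.\tag{6}$$

*Proof.* By Lemma 4, $F\succ0$ and
$$H\preceq F^{-1}\preceq H+(\pi^2/m^2)I.$$
In particular, $V^\top W=V^\top FV$ is invertible. The matrix $F^{-1/2}\Pi F^{1/2}$ is the orthogonal projector onto the range of $F^{1/2}V$. This gives the bound on $\|\Pi\|$.

Direct expansion gives $E^\top F^{-1}E=F^{-1}-V(V^\top FV)^{-1}V^\top$. Consequently,
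$$E^\top HE\preceq E^\top F^{-1}E\preceq F^{-1}\preceq H+(\pi^2/m^2)I.\tag{7}$$

Since $V^\top E=0$, we have $BE=B(I-P_V)E$. Thus $E^\top B^\top BE\preceq\beta^2E^\top E$.

Finally, $B-PB\Pi=(I-P)B+PBE$, and the two summands have orthogonal column spaces. Using $B^\top PB=B^\top B-\Delta$, we get
$$
\begin{aligned}
(B-PB\Pi)^\top(B-PB\Pi)&=\Delta+E^\top(B^\top B-\Delta)E\\
&\preceq\Delta+E^\top(\beta^2I-\Delta)E\\
&=\beta^2(I-H+E^\top HE)+(\Delta-D)-E^\top(\Delta-D)E.
\end{aligned}
$$
Now apply (7). ∎

The matrix $PB\Pi$ has the required form, because
$$PB\Pi=AYV^\top\qquad\text{for}\qquad Y=A^+BW(V^\top W)^{-1}.\tag{8}$$

## 4. Proof of Theorem 2

Set $\eta=\varepsilon/7$ and $m=\lceil\pi/\sqrt\eta\,\rceil$.

**Finding the row space.** The block Krylov algorithm [MM15] uses $O(k\log(d/\eta)/\sqrt\eta)$ $B$-queries. With probability at least $0.99$, it returns $Z\in\mathbb R^{n\times k}$ with
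$$\|B-ZZ^\top B\|\le(1+\eta)\sigma_{k+1}(B).$$
If $B^\top Z=0$, then $X=0$ is an $\varepsilon$-solution. Otherwise, let $V$ be a basis for the range of $B^\top Z$. By (4), $\tau(V)\le(1+\eta)\sigma_{k+1}(B)$.

By Fact A, with probability at least $0.99$ we obtain $t\in[\tau(V),(1+\eta)\tau(V)]$. If $t=0$, then $B=BP_V$, and we return the optimal solution $A^+BP_V$. Assume $t>0$.

**Constructing the solution.** Compute $\Delta V,\dots,\Delta^mV$, using at most $2mk$ queries of each type. These products determine
$$D=P_K\Delta P_K,\qquad K=[V,\Delta V,\dots,\Delta^{m-1}V].$$
Apply Lemma 5 with this $D$ and $\beta=\max\{t,\|D\|^{1/2}\}$. Since $\|D\|\le\rho^2$, equation (1) gives $\beta\le(1+\eta)^2\mathrm{OPT}$.

We have $D^jV=\Delta^jV$ for $j\le m-1$. Since $f_m$ has degree $m-2$, it follows that $(\Delta-D)W=0$. Hence $(\Delta-D)\Pi=0$, and the last two terms of (6) cancel. Therefore
$$\|B-PB\Pi\|\le\beta\sqrt{1+\eta}\le(1+\eta)^3\mathrm{OPT}\le(1+\varepsilon)\mathrm{OPT}.$$
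Computing $Y$ in (8) takes at most $k$ more queries of each type.

The totals are $O(k/\sqrt\varepsilon)$ $A$-queries and $O(k\log(2d/\varepsilon)/\sqrt\varepsilon)$ $B$-queries. If $\varepsilon\ge d^{-2}$, this is the claimed bound. Otherwise, first read all of $B$ using $d\le1/\sqrt\varepsilon$ queries. ∎

## 5. Proof of Theorem 1

We now replace exact least-squares solves by approximate ones. We also avoid multiplying a dense $k\times d$ matrix by a dense $d\times k$ matrix, since that can cost more than (3).

### 5.1 An approximate solver that is a fixed linear map

We use sketch-and-precondition [RT08, CW13] in the following form.

**Lemma 6.** Let $0<\xi<1/2$. After $\tilde O(z)+O(c^\omega)$ preprocessing, with probability at least $0.99$ we have an implicit matrix $L\in\mathbb R^{c\times n}$ such that
$$AL=P+J,\qquad J=PJ(I-P),\qquad\|J\|\le\xi.$$
Both $L$ and $L^\top$ can be applied to $k$ vectors in time $\tilde O\big((zk+c^2k^{\omega-2})\log(1/\xi)\big)$.

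*Proof.* If $A=0$, take $L=0$. Otherwise, take $S$ from Fact B for the range of $A$, and form $A^\top S^\top SA$. This matrix has the same kernel as $A$, so it identifies a column basis of $A$. Restrict $A$ to those columns, and set the other rows of $L$ to zero.

Compute $M=(A^\top S^\top SA)^{-1}$. The embedding property shows that $Q=\frac12AMA^\top$ satisfies $\frac13P\preceq Q\preceq P$. Define
$$L_0=MA^\top S^\top S,\qquad L_{j+1}=L_j+\tfrac12MA^\top(I-AL_j),\qquad J_j=AL_j-P.$$
Since $L_0A=I$, we have $J_0=AL_0(I-P)$. Thus $J_0=PJ_0(I-P)$ and $\|J_0\|\le2n$.

The recurrence gives $J_{j+1}=(P-Q)J_j$, and $\|P-Q\|\le2/3$. So we can take $L=L_j$ with $j=O(\log(n/\xi))$.

With $K=I-\frac12MA^\top A$, we have $L_j=K^jL_0+\frac12\sum_{i<j}K^iMA^\top$. Hence applying $L_j$ or its transpose takes $O(j)$ products with $A,A^\top,S,S^\top$ and $M$. Applying $M$ to $k$ vectors costs $O(c^2k^{\omega-2})$, by splitting it into $k\times k$ blocks. ∎

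### 5.2 Constructing the solution quickly

**Proposition 7.** Suppose we are given $V\in\mathbb R^{d\times k}$ and a routine that computes $V^\top W$, for any $W\in\mathbb R^{d\times k}$, in time $t_V$. In time (3) plus $O(t_V)$, with probability at least $0.98$, we can compute $Y$ with
$$\|AYV^\top-B\|\le(1+\varepsilon)\mu,\qquad\mu=\max\{\rho,\tau(V)\}.$$

*Proof.* If $V=0$, return $Y=0$. Otherwise, compute $V^\top V$, use it to discard dependent columns of $V$, and invert the remaining Gram matrix. The columns of $Y$ corresponding to discarded columns will be zero. We can now apply $P_V$ to a vector in time $O(dk)$.

Set $\eta=\varepsilon/4$, $\xi=\eta^2$ and $m=\lceil\pi/\sqrt\eta\,\rceil$. Take $L$ from Lemma 6, and define implicitly
$$R=I-AL,\qquad D=\frac{B^\top R^\top RB}{1+\xi^2}.$$
We have $R^\top R=(I-P)+J^\top J$ and $J^\top J\preceq\xi^2(I-P)$. Therefore
$$0\preceq D\preceq\Delta\preceq(1+\eta)D.\tag{9}$$

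Use Fact A to estimate $\|D\|$ and $\tau(V)^2$, with total failure probability $0.01$. Let $\beta^2$ be $1+\eta$ times the larger estimate. Then
$$\tau(V)\le\beta\le(1+\eta)\mu,\qquad (1+\eta)\|D\|\le\beta^2.$$
If $\beta>0$, compute $W=f_m(I-D/\beta^2)V$ by the recurrence (5). If $\beta=0$, put $W=V$. Return
$$Y=(LBW)(V^\top W)^{-1}.$$

*Error.* If $\beta=0$, then $\rho=\tau(V)=0$ and $AYV^\top=ALBP_V=B$. Assume $\beta>0$, and use the notation of Lemma 5.

By (9), $0\preceq\Delta-D\preceq\eta\beta^2I$. We may therefore drop the last term of (6), which gives
$$\|B-PB\Pi\|\le\beta\sqrt{1+2\eta}\le(1+\eta)^2\mu.$$
Also $H\succeq(\eta/2)I$, so Lemma 4 gives $(\eta/2)I\preceq F^{-1}\preceq2I$. Hence $\|\Pi\|\le2/\sqrt\eta$. Using $J=J(I-P)$ and $\eta\le1/4$, we get
$$\|AYV^\top-PB\Pi\|=\|J(I-P)B\Pi\|\le\frac{2\xi\rho}{\sqrt\eta}\le\eta\mu.$$
The total error is at most $((1+\eta)^2+\eta)\mu\le(1+\varepsilon)\mu$.

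*Time.* There are $\tilde O(1/\sqrt\varepsilon)$ applications of $B,B^\top,L,L^\top$, each to at most $k$ vectors. There are also $\tilde O(1/\sqrt\varepsilon)$ other steps of cost $O(dk)$, and two calls to the given routine. Apart from the preprocessing in Lemma 6, the remaining work is $O(k^\omega+ck^{\omega-1})=O(c^2k^{\omega-2})$. ∎

### 5.3 Finding the row space without orthogonalization

We use the Chebyshev filter that underlies [MM15], but apply it explicitly and search for its threshold (compare [WY22]). A structured starting block makes multiplication by $V^\top$ cheap.

**Proposition 8.** In time $\tilde O(zk/\sqrt\varepsilon+k^\omega)$, we can compute $V\in\mathbb R^{d\times k}$ such that $\tau(V)\le(1+\varepsilon)\sigma_{k+1}(B)$ with probability at least $0.96$. For any $W\in\mathbb R^{d\times k}$, the product $V^\top W$ can be computed within the same time bound.

*Proof.* Let $\eta=\varepsilon/4$, $M=B^\top B$ and $\lambda=\sigma_{k+1}(B)^2$. Write
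$$M=U_1\Lambda_1U_1^\top+U_2\Lambda_2U_2^\top,$$
where $\Lambda_1$ contains the $k$ largest eigenvalues.

*The starting block.* Take $S\in\mathbb R^{s\times d}$ from Fact B with $r=k$. Let $\Gamma\in\mathbb R^{s\times k}$ be standard Gaussian, and put $G=S^\top\Gamma$. With probability at least $0.97$, the following three events all occur:

* $SU_1=QR$, where $Q$ has $k$ orthonormal columns and $\sigma_{\min}(R)\ge1/\sqrt2$ (Fact B).
* $\sigma_{\min}(Q^\top\Gamma)\ge1/(250\sqrt k)$ (Fact C).
* $\|\Gamma\|_F\le10\sqrt{sk}$ (Markov's inequality).

Since $U_1^\top G=R^\top Q^\top\Gamma$, they imply
$$\|(U_2^\top G)(U_1^\top G)^{-1}\|\le\Theta:=4000\,k\sqrt{ds}.$$

Let $p$ be a polynomial, and let $x$ be a unit vector orthogonal to the range of $p(M)G$. Then
$$(U_1^\top G)^\top p(\Lambda_1)U_1^\top x=-(U_2^\top G)^\top p(\Lambda_2)U_2^\top x.$$
It follows that
$$\|p(\Lambda_1)U_1^\top x\|\le\Theta\max_{0\le y\le\lambda}|p(y)|.\tag{10}$$
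To bound $\tau(p(M)G)^2$, it suffices to bound $x^\top Mx$ for all such $x$.

*A coarse estimate.* With $p(y)=y$, (10) gives $x^\top Mx\le(\Theta+1)\lambda$. Since $MG$ has rank at most $k$, we conclude that
$$\lambda\le\tau(MG)^2\le(\Theta+1)\lambda.$$
Fact A then gives a number $u\ge\tau(MG)^2$ with $\lambda\le u\le2(\Theta+1)\lambda$. If $u=0$, return $V=MG$. Assume $u>0$.

*The filter.* Choose $q=O(\eta^{-1/2}\log(\Theta/\eta))$ with $T_q(1+\eta)\ge\Theta/\sqrt\eta$. For $a>0$, put $p_a(y)=yT_q(y/a)$ and $V_a=p_a(M)G$. We claim that
$$a\ge\lambda\quad\Longrightarrow\quad\tau(V_a)^2\le(1+2\eta)a.\tag{11}$$
Indeed, for $a\ge\lambda$ the right side of (10) is at most $\Theta a$. Every eigenvalue $\lambda_i>(1+\eta)a$ belongs to $\Lambda_1$ and satisfies $p_a(\lambda_i)^2\ge\lambda_i a\Theta^2/\eta$. So these eigenvalues contribute at most $\eta a$ to $x^\top Mx$. The other eigenvalues contribute at most $(1+\eta)a$. This proves (11).

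*The search.* Let $a_j=u(1+\eta)^{-j}$. We maintain indices $\ell<h$ with
$$\tau(V_{a_\ell})^2\le(1+\eta)(1+2\eta)a_\ell,\qquad a_h<\lambda.$$
Initially $\ell=0$, and $h$ is the least integer with $(1+\eta)^h>2(\Theta+1)$.

At the midpoint $j$, estimate $\tau(V_{a_j})^2$ by Fact A. If the estimate is at most $(1+\eta)(1+2\eta)a_j$, set $\ell=j$. Otherwise, (11) shows that $a_j<\lambda$, and we set $h=j$.

After $O(\log(\eta^{-1}\log\Theta))$ steps, $h=\ell+1$, so $a_\ell<(1+\eta)\lambda$. Return $V=V_{a_\ell}$. It satisfies
$$\tau(V)^2\le(1+\eta)^4\lambda\le(1+\varepsilon)^2\lambda.$$
We choose the failure probabilities in Fact A to sum to $0.01$.

*Time.* Forming $G$ costs $\tilde O(dk)$. The Chebyshev recurrence applies $p_a(M)$ to $k$ vectors in time $O(qzk)$. For any $W\in\mathbb R^{d\times k}$, we evaluate
$$V_a^\top W=\Gamma^\top\big(S\,(p_a(M)W)\big)$$
from the inside out, in time $\tilde O(qzk+k^\omega)$.

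In particular, we can compute $V_a^\top V_a$, select a column basis of $V_a$, and invert its Gram matrix. After that, each product with $(I-P_{V_a})M(I-P_{V_a})$ costs $O(z+dk)$. Thus each norm estimate fits within the claimed bound. The coarse estimate is handled in the same way. ∎

### 5.4 Completing the proof

Apply Proposition 8 and then Proposition 7, each with accuracy $\varepsilon/3$. With probability at least $0.94$,
$$\|AYV^\top-B\|\le(1+\varepsilon/3)^2\max\{\rho,\sigma_{k+1}(B)\}\le(1+\varepsilon)\mathrm{OPT}.$$
Since $k^\omega\le c^2k^{\omega-2}$, the total time is (3). This proves Theorem 1. ∎

The algorithm of [KW21] also returns an orthonormal basis $Z$ inside the range of $A$. We can do so within the same time. Compute $Y^\top(A^\top AY)$, and retain columns of $Y$ for which $AY$ is a basis of its original range. Factor their Gram matrix as $R^\top R$, and set $Z=A(YR^{-1})$. Then $Z$ has at most $k$ orthonormal columns, and the transpose of (4) gives $\|B-ZZ^\top B\|\le(1+\varepsilon)\mathrm{OPT}$.

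**Corollary 9 (two-sided regression).** Let $C\in\mathbb R^{c'\times d}$. With probability at least $0.9$, one can compute, in factored form, a $(1+\varepsilon)$-approximate solution of
$$\mathrm{OPT}_2=\inf_{\operatorname{rank}X\le k}\|AXC-B\|.$$
The time is (3), with $\operatorname{nnz}(C)$ added to the input size and $c$ replaced by $\max\{c,c'\}$.

*Proof.* Apply Theorem 1 to $(C^\top,B^\top)$ with accuracy $\varepsilon/3$. The optimum of that problem is at most $\mathrm{OPT}_2$. We therefore obtain $Y'$ and $U$ with
$$\|B-U(C^\top Y')^\top\|\le(1+\varepsilon/3)\mathrm{OPT}_2.$$
Put $V=C^\top Y'$. By (4), $\tau(V)\le(1+\varepsilon/3)\mathrm{OPT}_2$. Also $\rho\le\mathrm{OPT}_2$, and $V^\top W=Y'^\top(CW)$ can be computed within the time bound. Proposition 7, with accuracy $\varepsilon/3$, gives $Y$ such that $X=YY'^\top$ is the required solution. ∎

## 6. Proof of Theorem 3(a)

We compare two uniformly random projectors whose ranks differ by $100k$. For the larger rank, a solution of cost $1+\varepsilon$ exists with probability at least $0.99$. For the smaller rank, one exists with probability $e^{-\Omega(k^2)}$. In dimension $3N$, a query supplies only $O(k^2/N)$ relative entropy between the two cases. So $\Omega(N)$ queries are needed.

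Conditioning on adaptive queries by rotational invariance follows [BHSW20]. Swartworth and Woodruff [SW23] studied rank estimation for random projectors.

### The instances

Let
$$N=\left\lfloor\min\{n/3,\ 10^{-4}k/\sqrt\varepsilon\}\right\rfloor.$$
Choose $C_0$ and $\varepsilon_0$ so that $N\ge30000k$. We work in $\mathbb R^{3N}$. Padding $A$ and $B$ with zeros gives dimension $n$, and the leading block of a solution to the padded problem solves the original one.

Split vectors as $y=(y_0,y_1,y_2)$, with block sizes $k$, $N$ and $2N-k$. Set
$$B=\operatorname{diag}\big(\sqrt{1+k/N}\;I_k,\ I_N,\ 0\big).$$
Let $A=P$ be a uniformly random orthogonal projector. Its rank is $N$ under the law $\mathbb P_0$ and $N+100k$ under the law $\mathbb P_1$. Since $P=P^\top=P^+$, every $A$-query is a product with $P$.

We use the following observation twice. Suppose $r+f>3N$. A uniformly random $r$-dimensional subspace meets a fixed $f$-dimensional subspace in dimension $r+f-3N$ almost surely. By rotational invariance, the intersection is uniform in the fixed subspace. It is therefore distributed as the range of a Gaussian matrix.

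**Lemma 10.** $\mathbb P_1[\mathrm{OPT}=1]\ge0.99$.

*Proof.* The range of $P$ meets $\{y_1=0\}$ in a uniform subspace of dimension $100k$. Represent it as the range of the block column matrix $(Z_0;0;Z_2)$, where $Z_0$ and $Z_2$ are Gaussian with $100k$ columns. By Fact C with $t=4$, with probability at least $1-2e^{-8}$,
$$\sigma_k(Z_0)\ge5\sqrt k,\qquad\|Z_2\|\le3\sqrt N.$$
Every $y\in\ker P$ satisfies $Z_0^\top y_0=-Z_2^\top y_2$. Hence $(k/N)\|y_0\|^2\le\|y_2\|^2$, and
$$\|By\|^2=(1+k/N)\|y_0\|^2+\|y_1\|^2\le\|y\|^2.$$
Thus $\rho\le1$. Since $\sigma_{k+1}(B)=1$, equation (1) gives $\mathrm{OPT}=1$. ∎

**Lemma 11.** $\mathbb P_0[\exists X:\|PX-B\|\le1+\varepsilon]\le e^{-5k^2}$.

*Proof.* The kernel of $P$ meets $\{y_2=0\}$ in a uniform subspace of dimension $k$. Represent it as the range of a Gaussian matrix $G\in\mathbb R^{(N+k)\times k}$, whose top $k\times k$ block is $G_0$.

Suppose $\|PX-B\|\le1+\varepsilon$. Every $y$ in this subspace satisfies $y^\top(PX-B)=-y^\top B$. Hence
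$$\|y\|^2+(k/N)\|y_0\|^2=\|By\|^2\le(1+3\varepsilon)\|y\|^2.$$
Summing over the columns of $G$ gives $\|G_0\|_F^2\le(3\varepsilon N/k)\|G\|_F^2$. Therefore at least one of the following holds:
$$\|G\|_F^2>8kN,\qquad\text{or}\qquad\|G_0\|_F^2\le24\varepsilon N^2\le24\cdot10^{-8}k^2.$$

Since $\mathbb E\,e^{\chi_r^2/4}=2^{r/2}$, the first event has probability at most $2^{kN}e^{-2kN}\le e^{-6k^2}$. For the second, use the Chernoff bound $\Pr[\chi^2_r\le\theta r]\le(e\theta)^{r/2}$ with $r=k^2$. This gives probability at most $e^{-6k^2}$. Finally, $2e^{-6k^2}\le e^{-5k^2}$. ∎

### The information in a transcript

**Lemma 12.** For a deterministic algorithm making $j\le N/2$ queries, the laws of its transcript satisfy
$$\mathrm{KL}(\mathbb P_1\|\mathbb P_0)\le15000\,jk^2/N.$$

*Proof.* After $i$ queries, the algorithm knows $P$ on the invariant subspace
$$K_i=\operatorname{span}\{x_1,Px_1,\dots,x_i,Px_i\}.$$
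We may therefore assume that its next query $x$ is a unit vector in $K_i^\perp$.

Let $r=\operatorname{rank}P$. We show by induction that $\dim K_i=2i$ and that, conditional on the transcript, $P|_{K_i^\perp}$ is a uniform projector of rank $r-i$. Assuming this at step $i$, the next answer is
$$Px=ax+\sqrt{a(1-a)}\,v,\qquad a\sim\operatorname{Beta}\Big(\frac{r-i}2,\frac{3N-r-i}2\Big).$$
Here $0<a<1$ almost surely. By invariance under rotations fixing $x$, the vector $v$ is uniform on the unit sphere of $K_i^\perp\cap x^\perp$ and independent of $a$.

The plane spanned by $x$ and $v$ is $P$-invariant, and $P$ has rank one on it. Conditional on $(a,v)$, the law of $P$ is invariant under all rotations of $K_{i+1}^\perp$. Its restriction to that space is therefore uniform of rank $r-i-1$. This completes the induction.

The conditional law of $v$ is the same under both hypotheses. So each query contributes the divergence of $\operatorname{Beta}(\alpha+h,\alpha'-h)$ from $\operatorname{Beta}(\alpha,\alpha')$, where
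$$\alpha=\frac{N-i}2,\qquad\alpha'=\frac{2N-i}2,\qquad h=50k.$$
Put $\phi(t)=\ln\Gamma(\alpha+t)+\ln\Gamma(\alpha'-t)$, where $\Gamma$ is the gamma function. This divergence equals
$$\phi(0)-\phi(h)+h\phi'(h)\le\frac{h^2}2\max_{[0,h]}\phi''.$$
For $y\ge1$, we have $(\ln\Gamma)''(y)=\sum_{l\ge0}(y+l)^{-2}\le2/y$. Since $\alpha\ge N/4$ and $\alpha'-h\ge N/2$, it follows that $\phi''\le12/N$ on $[0,h]$.

Each query thus contributes at most $6h^2/N=15000k^2/N$. The chain rule for relative entropy finishes the proof. ∎

### Conclusion

Suppose an algorithm uses at most $t$ queries and succeeds with probability at least $2/3$ whenever $\mathrm{OPT}=1$. On all other inputs, force it to stop after $t$ queries and to output a matrix of rank at most $k$.

By Lemma 10 and averaging, we can fix its random seed so that the event
$$\mathcal S=\{\|PX-B\|\le1+\varepsilon\}$$
has $\mathbb P_1(\mathcal S)\ge1/2$. Add $k$ queries that span the column space of its output $X$. They reveal $PX$, so $\mathcal S$ is determined by the extended transcript.

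By Lemma 11, $\mathbb P_0(\mathcal S)\le e^{-5k^2}$. The data-processing inequality gives, for the extended transcript,
$$\mathrm{KL}(\mathbb P_1\|\mathbb P_0)\ge\mathbb P_1(\mathcal S)\ln\frac1{\mathbb P_0(\mathcal S)}-\ln2\ge\frac52k^2-\ln2\ge k^2.$$
Either $t+k>N/2$, or Lemma 12 gives $t+k\ge N/15000$. In both cases,
$$t\ge N/30000=\Omega(\min\{n,k/\sqrt\varepsilon\}).\qquad∎$$

## 7. Proof of Theorem 3(b)

Let $B=W+\theta UU^\top$. Here $W$ is a $d\times d$ GOE matrix with off-diagonal variance $1/d$, and $U\in\mathbb R^{d\times k}$ is independent of $W$ and uniform with orthonormal columns. Suppose $1<\theta\le2$, and put $g=(\theta-1)^2/(\theta^2+1)$.

We use two results from [SER18, Proposition 2.1 and Theorem 3.3 of the arXiv version]. If $d$ exceeds a fixed polynomial in $k$ and $1/g$, each of the following holds with probability at least $0.99$.

1. The $k$-th largest eigenvalue satisfies $\lambda_k(B)\ge\|W\|+\frac12(\theta+\theta^{-1}-2)$.
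2. Fix any adaptive query algorithm, and let $P_j$ project onto the span of its first $j$ queries. Then, for all $j\le d$,
$$\lambda_k(U^\top P_jU)=O\!\left(\frac{k\,\theta^{9j/k}\log d}{d\,g^2}\right).$$

Take $A=I$ and $\theta=1+5\sqrt\varepsilon$, so that $g=\Theta(\varepsilon)$. The norm $w=\|W\|$ converges to $2$ in probability. For large $C_0$, it therefore lies in $[1,3]$ with probability at least $0.99$.

On this event and the event in item 1, we have $\lambda_k(B)\ge(1+2\varepsilon)w$ and $\|B\|\le5$. By Weyl's inequalities, all eigenvalues outside the top $k$ lie in $[-w,w]$. Thus $\mathrm{OPT}\le w$. Let $\mathcal E$ be the top $k$-dimensional eigenspace of $B$.

Suppose an algorithm finds an $\varepsilon$-solution $X$ using $t$ queries. Let $V$ have $k$ orthonormal columns whose span contains the row space of $X$. By (4), every unit vector $e\in\mathcal E$ satisfies
$$(1+2\varepsilon)w\le\|Be\|\le(1+\varepsilon)w+5\|P_Ve\|.$$
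Hence $\|P_Ve\|\ge\varepsilon/5$. Both spaces have dimension $k$, so the orthogonal projection from the range of $V$ to $\mathcal E$ is invertible, with inverse of norm at most $5/\varepsilon$.

Choose $q=O(\log(1/\varepsilon)/\sqrt\varepsilon)$ with $T_q(1+2\varepsilon)\ge5/\varepsilon^2$. Extend the algorithm by querying the columns of $V,BV,\dots,B^qV$. It now makes $j=t+(q+1)k$ queries.

Given a unit vector $e\in\mathcal E$, choose $v$ in the range of $V$ whose projection onto $\mathcal E$ is $(T_q(B/w)|_{\mathcal E})^{-1}e$. Then $\|v\|\le\varepsilon$. Since $T_q(B/w)$ has norm at most one on $\mathcal E^\perp$, we get $\|T_q(B/w)v-e\|\le\varepsilon$. The vector $T_q(B/w)v$ lies in the span of the queries, so
$$\|(I-P_j)e\|\le\varepsilon.$$

Also, $(1+2\varepsilon)w\le e^\top Be\le w+\theta\|U^\top e\|^2$, which gives $\|U^\top e\|\ge\sqrt\varepsilon$. Thus $\|U^\top P_je\|\ge\sqrt\varepsilon/2$ for every unit vector $e\in\mathcal E$, and
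$$\lambda_k(U^\top P_jU)\ge\varepsilon/4.$$

With probability at least $2/3-0.03>0$, this bound and item 2 hold together. If $j\le d$, they imply
$$\theta^{9j/k}=\Omega\!\left(\frac{d\varepsilon^3}{k\log d}\right).$$
For large $C_0$, this gives $\theta^{9j/k}\ge\sqrt d$. Since $\ln\theta\le5\sqrt\varepsilon$, we obtain $j\ge k\ln d/(90\sqrt\varepsilon)$. The same inequality is immediate if $j>d$.

For large $C_0$, the $(q+1)k$ added queries account for at most half of this lower bound. Therefore $t=\Omega(k\log d/\sqrt\varepsilon)$. ∎
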